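\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\usepackage{tikz}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A short proof of the graph rules for the linked cluster expansion
of the Legendre effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banerjee and Niedermaier expressed each order of the linked cluster expansion
of the Legendre effective action as a sum over one-line irreducible graphs,
with vertex weights that are sums over labeled trees. A short self-contained
proof of their theorem is given. The Legendre transform is expanded into trees
of connected graphs, and the same terms are then read as connected graphs with
a tree at each vertex. Graphs with a bridge drop out because a bridge merely
shifts the source in a single site Legendre transform. The vertex weights are
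also obtained in a form free of trees.
\end{abstract}

\maketitle

\section{Introduction}

The Legendre effective action describes a many-body system as a functional of
its mean field. On a lattice it can be expanded in the coupling between
different sites while the interaction on each site is kept exactly. For a
scalar field on $\mathbb{Z}^D$ one splits the action as
\begin{equation}
S[\chi]=\sum_x s(\chi_x)+\kappa\mathcal{V}[\chi]\,,\qquad
\mathcal{V}[\chi]=\frac12\sum_{x,y}\chi_x\ell_{xy}\chi_y\,,
\end{equation}
where the hopping matrix $\ell$ is symmetric, has zero diagonal, and may be of
any range. The effective action then obeys the flow equation
\begin{equation}
\label{flow}
\partial_\kappa\Gamma_\kappa=\frac12\,{\rm Tr}\Big\{\ell\,
\big[\Gamma_\kappa^{(2)}+\kappa\ell\big]^{-1}\Big\}\,,\qquad
\Gamma_\kappa=\sum_{l\ge0}\kappa^l\,\Gamma_l[\phi]\,,\qquad
\Gamma_0[\phi]=\sum_x\gamma(\phi_x)\,.
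\end{equation}
Here $\gamma$ is the Legendre transform of the single site free energy
$\omega(h)=\ln\int d\chi\,e^{-s(\chi)+h\chi}$. With a scale dependent $\ell$
this is the functional renormalization group flow that starts from decoupled
sites \cite{MD,BN}. Comparing powers of $\kappa$ gives $\Gamma_1=0$ and
\begin{equation}
\label{rec}
\Gamma_l=\frac1{2l}\sum_{n=1}^{l-1}(-)^n\sum_{i_1+\ldots+i_n=l-1,\;i_j\ge1}
{\rm Tr}[u_1u_{i_1}\cdots u_{i_n}]\,,\qquad l\ge2\,,
\end{equation}
where $\Gamma_0^{(2)}u_1=\ell$ and $\Gamma_0^{(2)}u_i=\Gamma_i^{(2)}$ for
$i\ge2$. Thus (\ref{flow}) has exactly one formal solution.

For the free energy the corresponding expansion is a sum over connected
graphs; see Wortis \cite{Wortis}. At fixed mean field the Ising case was
studied in \cite{VR,Plefka,GY}. Legendre transforms about a non-Gaussian
theory can be computed order by order with the inversion method \cite{Fukuda},
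and K\"uhn and Helias \cite{KH} gave diagrammatic rules for them in which
derivatives of $\Gamma_0$ occur as additional vertices. The explicit solution
of (\ref{rec}) is due to Banerjee and Niedermaier \cite{BN}. Their proof first
establishes one-line irreducibility, derives a mixed recursion from it, and
determines the possible form of the vertex weights. It then fixes the
coefficients by an induction that follows the symmetry factors, first for one
articulation vertex and afterwards for several. The result is quoted in the
recent work \cite{BMN} on the generation of the graphs, and we know of no other
proof.

To state it, let $\mathcal{L}_l$ denote the isomorphism classes of connected
bridgeless graphs with $l$ lines, and let $B(v)$ be the collection of blocks
that contain a vertex $v$. The trees $\mathcal{T}(B(v),n)$, labeled by
partitions of $B(v)$ into $n$ cells, and the quantities attached to them are
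defined in Section III.B.

\medskip\noindent
{\bf Theorem} (Banerjee and Niedermaier \cite{BN}){\bf.}
The coefficients determined by (\ref{rec}) are, for all $l\ge2$,
\begin{eqnarray}
\label{main1}
\Gamma_l[\phi]&=&\sum_{L=(V,E)\in\mathcal{L}_l}\frac{(-)^{l+1}}{{\rm Sym}(L)}
\sum_{x:V\to\mathbb{Z}^D}\;\prod_{e\in E}\ell_{\theta(e)}
\prod_{v\in V}\mu^\Gamma(v|B)\,,\\
\label{main2}
\mu^\Gamma(v|B)&=&\sum_{n=1}^{|B(v)|}\;\sum_{T\in\mathcal{T}(B(v),n)}
(-)^{s(T)}\,\frac{|{\rm Perm}(B(v))|}{{\rm Sym}(T)}\,\mu(T)\,.
\end{eqnarray}
Here $\ell_{\theta(e)}=\ell_{x_vx_{v'}}$ for a line $e$ joining $v$ and $v'$,
and $\mu(T)$ is evaluated at $\phi_{x_v}$.
\medskip

The proof given here has three steps. The Legendre transform is expanded into
trees whose vertices carry connected graphs (Lemma \ref{tree}). Contracting
the lines of the trees, instead of those of the graphs, turns this into a sum
over connected graphs with an independent tree sum at every vertex
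(Lemma \ref{regroup}). The first lemma, applied to a single site, then shows
that this tree sum vanishes at the end of a bridge (Lemma \ref{bridge}). All
objects are labeled, so symmetry factors enter only when the result is
translated into the notation of the Theorem.

Several ingredients are familiar. Tree expansions of Legendre transforms are
classical, see \cite{JKM,Faris} for combinatorial accounts, and
Lemma \ref{tree} is a variant adapted to an ultralocal $\Gamma_0$. It starts
from the same stationarity relation as the mixed recursion of \cite{BN}.
The use of blocks goes back to Mayer theory and vertex renormalization
\cite{Leroux,Wortis}, and absorbing bridges into a shift of the source is the
usual mechanism behind one-line irreducibility. What shortens the argument is
the double reading in Lemma \ref{regroup}, together with the use of one tree
expansion both on the lattice and at a site. No result of \cite{BN} is assumed.

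Section II fixes the notation and rederives two standard facts about the free
energy. Section III introduces the trees and proves the Theorem. Section IV,
which the proof does not need, carries out the sum over trees.

\section{From the flow equation to connected graphs}

\subsection{Basics}

We use only that $\omega$ is smooth with $\omega''\neq0$ on an open interval.
Then $\gamma'$ is the inverse function of $\omega'$, and we set
\begin{equation}
\gamma_m(\varphi)=\gamma^{(m)}(\varphi)\,,\qquad
\omega_m(\varphi)=\omega^{(m)}(\gamma_1(\varphi))\,.
\end{equation}
As in \cite{BN}, the lattice sums are formal. A monomial in the $\ell_{xy}$
involves finitely many sites, and its coefficient in (\ref{rec}) or
(\ref{main1}) is unchanged if $\ell$ is set to zero outside them. We may
therefore replace $\mathbb{Z}^D$ by a finite set $\Lambda$. We write
$\partial_x=\partial/\partial H_x$ for derivatives with respect to a source
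$H\in\mathbb{R}^\Lambda$.

All series are formal power series with smooth coefficients, and they are
substituted into smooth functions by Taylor expansion. For a series $f$ in
variables $t=(t_i)_{i\in I}$ and a subset $c\subset I$ put
\begin{equation}
f_c=\Big(\prod_{i\in c}\partial_{t_i}\Big)f\,\Big|_{t=0}\,.
\end{equation}
The notation $\pi\vdash A$ means that $\pi$ is an unordered partition of the
set $A$ into nonempty cells; the empty set has one partition, with no cells.
Repeated differentiation of a composite function produces one term per
partition (Fa\`a di Bruno's formula). For instance
$(e^f)_A=e^{f_\emptyset}\sum_{\pi\vdash A}\prod_{c\in\pi}f_c$.

{\bf Graphs.} A \emph{graph on} a finite set $E$ of lines is a partition $V$
of the set $E\times\{1,2\}$ of line ends. The cells are its vertices, and the
degree $d(v)$ is the number of ends in $v$. Multiple lines are allowed. So are
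loops, but they will always carry a factor $\ell_{xx}=0$; the graphs in
$\mathcal{L}_l$ have none. For a loopless graph $L$, ${\rm Sym}(L)$ is the
number of its automorphisms, permutations of parallel lines included. If
$|E|=l$, the group of order $2^l\,l!$ that permutes and reverses the lines acts
on the graphs on $E$. Its orbits are the isomorphism classes, and the
stabilizer of a loopless graph is its automorphism group. Hence
\begin{equation}
\label{count}
\#\{\mbox{graphs on $E$ isomorphic to $L$}\}=\frac{2^l\,l!}{{\rm Sym}(L)}\,.
\end{equation}

A \emph{bridge} is a line that lies on no cycle, and a connected graph without
bridges is called one-line irreducible. A \emph{block} of a connected loopless
graph $G$ is a maximal connected subgraph that cannot be disconnected by
deleting one of its vertices. Two distinct lines share a block if and only if
they lie on a common cycle. In particular, \emph{two lines at $v$ share a block
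if and only if they lead into the same component of $G\setminus v$}. For
$b\in B(v)$ let $d(b)$ be the number of lines of $b$ at $v$, and for
$c\subset B(v)$ let $d(c)=\sum_{b\in c}d(b)$. A bridge is a block by itself,
with $d(b)=1$ at both ends.

\subsection{The free energy and its Legendre transform}

Let $W_0[H]=\sum_x\omega(H_x)$, and let $w[H;t]$ be any series with
$w[H;0]=W_0[H]$. The stationarity conditions $\partial_xw[H;t]=\phi_x$ can be
written as
\begin{equation}
\label{fix}
H_x=\gamma_1(\phi_x-P_x)\,,\qquad P_x=\partial_x(w-W_0)[H;t]\,.
\end{equation}
Since $w-W_0$ vanishes at $t=0$, iteration yields a unique series solution
$H(t)$ with constant term $H^0_x=\gamma_1(\phi_x)$. We call
$F[\phi;t]=w[H(t);t]-\phi\cdot H(t)$ the \emph{transform} of $w$; it is minus
the Legendre transform. By stationarity,
\begin{equation}
\label{stat}
\partial_{t_i}F=(\partial_{t_i}w)[H(t);t]\,,\qquad
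\partial F/\partial\phi_x=-H_x(t)\,.
\end{equation}
Differentiating the stationarity conditions with respect to $\phi$ then gives
$w^{(2)}[H(t);t]=(-F^{(2)})^{-1}$.

{\bf Solution of the flow equation.} Define the free energy $W$, as a series
in $\kappa$, by
\begin{equation}
\label{Wdef}
e^{W}=\exp\Big(-\frac\kappa2\sum_{x,y}\ell_{xy}\partial_x\partial_y\Big)
e^{W_0}\,.
\end{equation}
It obeys $\partial_\kappa W=-\frac12\sum_{x,y}\ell_{xy}
(\partial_x\partial_yW+\partial_xW\,\partial_yW)$. By (\ref{stat}) its
transform satisfies
\[
\partial_\kappa F=-\tfrac12{\rm Tr}\big\{\ell\,(-F^{(2)})^{-1}\big\}
-\mathcal{V}[\phi]\,,\qquad F|_{\kappa=0}=-\Gamma_0\,.
\]
So $-F-\kappa\mathcal{V}[\phi]$ solves (\ref{flow}) and, by uniqueness, equals
$\Gamma_\kappa$. We now take a set $E$ of $l$ lines and substitute
$\kappa=\sum_{e\in E}t_e$. Then $F_E=\partial_\kappa^lF|_{\kappa=0}$, and
therefore
\begin{equation}
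\label{GF}
\Gamma_l=-\frac{1}{l!}\,F_E\,,\qquad l\ge2\,.
\end{equation}

{\bf Graph rule for $W$} \cite{Wortis}{\bf.} For nonempty $c\subset E$,
\begin{equation}
\label{Wrule}
W_c[H]=\sum_{\mbox{\scriptsize connected $G$ on $c$}}\;\sum_{x:V\to\Lambda}\;
\prod_{e\in c}\Big(-\frac{\ell_{\theta(e)}}2\Big)
\prod_{v\in V}\omega^{(d(v))}(H_{x_v})\,.
\end{equation}
Indeed, by (\ref{Wdef}) the quantity $(e^W)_c$ arises from $e^{W_0}$ by
applying one $H$-derivative for each line end. Fa\`a di Bruno's formula turns
this into a sum over partitions of the ends, and a derivative of $W_0$ vanishes
unless all its sites coincide. So $e^{-W_0}(e^W)_c$ is the sum (\ref{Wrule})
extended over all graphs on $c$. It also equals
$\sum_{\pi\vdash c}\prod_{a\in\pi}W_a$. As the weight of a graph is the product
of the weights of its components, (\ref{Wrule}) follows by induction on $|c|$.

\section{From trees of graphs to graphs of trees}

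\subsection{Tree expansion of the Legendre transform}

{\bf Definition.} For a finite nonempty set $I$, let $\mathcal{D}(I)$ be the
set of trees with two kinds of vertices, \emph{circles} and \emph{nodes}, such
that the circles are the cells of a partition of $I$, every line joins a circle
to a node, and every node has at least two neighbors. The lines are drawn
dashed. Nodes carry no labels: a node is specified by the set of its neighbors.
The tree consisting of the single circle $I$ is included.

\begin{lemma}[Tree expansion]
\label{tree}
Let $F$ be the transform of a series $w$ in $(t_i)_{i\in I}$. Then $F_I$ is the
sum over all trees in $\mathcal{D}(I)$, weighted as follows.
\begin{itemize}
\item[(a)] Every node is placed at a site, which is summed over $\Lambda$.
\item[(b)] A node at $x$ with $m$ neighbors contributes
$(-)^{m-1}\gamma_m(\phi_x)$.
\item[(c)] A circle $c$ with neighbors at $x_1,\ldots,x_r$ contributes
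$\partial_{x_1}\cdots\partial_{x_r}w_c[H^0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\in I$. Fa\`a di Bruno's formula, applied to the two equations
(\ref{fix}) and to the first equation in (\ref{stat}), gives for nonempty
$A\subset I$
\begin{eqnarray}
\label{r1}
H_{x,A}&=&\sum_{\{A_1,\ldots,A_r\}\vdash A}(-)^r\gamma_{r+1}(\phi_x)
\prod_{j=1}^rP_{x,A_j}\,,\\
\label{r2}
P_{x,A}&=&\sum_{\emptyset\neq c\subset A}\;
\sum_{\{A_1,\ldots,A_r\}\vdash A\setminus c}\;\sum_{x_1,\ldots,x_r}
\partial_x\partial_{x_1}\cdots\partial_{x_r}w_c[H^0]
\prod_{j=1}^rH_{x_j,A_j}\,,\\
\label{r3}
F_I&=&\sum_{c:\;i\in c\subset I}\;
\sum_{\{A_1,\ldots,A_r\}\vdash I\setminus c}\;\sum_{x_1,\ldots,x_r}
\partial_{x_1}\cdots\partial_{x_r}w_c[H^0]\prod_{j=1}^rH_{x_j,A_j}\,.
\end{eqnarray}
Here $c$ collects the derivatives that act on the explicit $t$-dependence of
$w$. Substitute (\ref{r1}) and (\ref{r2}) alternately into (\ref{r3}). The
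process ends, because each use of (\ref{r2}) removes a nonempty set of labels.

The substitutions build a tree outward from the circle that contains $i$.
Equation (\ref{r3}) chooses that circle and divides the remaining labels among
the branches attached to it. Equation (\ref{r1}) starts a branch with a node
that has $r\ge1$ further neighbors, and divides the labels among them. Equation
(\ref{r2}) chooses the next circle and again divides what is left. A tree in
$\mathcal{D}(I)$ determines all these choices, so it arises exactly once, and
its factors are those in (a)--(c).
\end{proof}

\subsection{Formulation and illustration of the graph rule}

For a vertex $v$ of a connected loopless graph define the function of $\varphi$
\begin{equation}
\label{mu}
M(v)=\sum_{\tau\in\mathcal{D}(B(v))}\;
\prod_{\mbox{\scriptsize nodes $p$}}(-)^{|p|-1}\gamma_{|p|}
\prod_{\mbox{\scriptsize circles $c$}}\omega_{d(c)+r(c)}\,,
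\end{equation}
where $|p|$ and $r(c)$ are the numbers of neighbors of $p$ and $c$ in $\tau$.
This is the weight (\ref{main2}), which is written in \cite{BN} with the
following two conventions.

First, a node with two neighbors is drawn as a single dashed line between two
circles, so that the remaining nodes have valency at least three. In this
drawing $s(T)$ is the number of dashed lines plus the number of nodes. The
monomial $\mu(T)$ has a factor $\omega_{d(c)+r(c)}$ for each circle, $\gamma_2$
for each line between two circles, and $\gamma_m$ for each $m$-valent node. A
line between two circles adds $1$ to $s(T)$, and an $m$-valent node with its
lines adds $m+1$. Thus $(-)^{s(T)}\mu(T)$ is the summand in (\ref{mu}).

Second, blocks that are isomorphic as graphs rooted at $v$ are not
distinguished, so that the circles are labeled by multisets. The isomorphism
classes of such trees with $n$ circles form $\mathcal{T}(B(v),n)$. The group
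${\rm Perm}(B(v))$ permutes isomorphic blocks, and
${\rm Sym}(T)=|{\rm Aut}(T)|\,|{\rm fix}(T)|$. Here ${\rm Aut}(T)$ consists of
the automorphisms that preserve circles and their multiset labels, and
${\rm fix}(T)$ permutes isomorphic blocks within each cell.

Now ${\rm Perm}(B(v))$ acts on $\mathcal{D}(B(v))$ by relabeling. It preserves
the summand in (\ref{mu}), and its orbits are the trees $T$. A permutation that
stabilizes a tree $\tau$ in the orbit $T$ permutes its cells and so induces an
element of ${\rm Aut}(T)$. Every element of ${\rm Aut}(T)$ is induced in this
way, as one sees by matching the blocks of each cell with isomorphic blocks of
its image. The kernel is ${\rm fix}(T)$. Hence the orbit has
$|{\rm Perm}(B(v))|/{\rm Sym}(T)$ elements, and
\begin{equation}
\label{same}
M(v)=\mu^\Gamma(v|B)\,.
\end{equation}

{\bf Illustration.} A vertex in only one block has $M(v)=\omega_{d(v)}$. For
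two blocks of degrees $d_1,d_2$ there are two trees, and
$M(v)=\omega_{d_1+d_2}-\gamma_2\,\omega_{d_1+1}\omega_{d_2+1}$. This vanishes
for $d_1=1$, since $\gamma_2\omega_2=1$. For three blocks there are eight
trees: one with a single circle, three with two circles, three chains, and one
star. For the degrees $2,2,3$ they give
\begin{equation}
\label{ex}
M(v)=\omega_7-2\gamma_2\omega_3\omega_6-\gamma_2\omega_4\omega_5
+\gamma_2^2\omega_3^2\omega_5+2\gamma_2^2\omega_3\omega_4^2
+\gamma_3\omega_3^2\omega_4\,,
\end{equation}
as found in \cite{BN} at seventh order.

\subsection{Proof of the graph rule}

We first obtain the formula with all connected graphs in place of the one-line
irreducible ones.

\begin{lemma}[Regrouping]
\label{regroup}
The transform $F$ of the free energy $W$ satisfies
\begin{equation}
\label{FE}
F_E=\sum_{\mbox{\scriptsize connected loopless $G$ on $E$}}\;
\sum_{x:V\to\Lambda}\;\prod_{e\in E}\Big(-\frac{\ell_{\theta(e)}}2\Big)
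\prod_{v\in V}M(v)(\phi_{x_v})\,.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{tree} with $I=E$ and $w=W$, and insert (\ref{Wrule}). Each
circle is thereby filled with a connected graph, whose lines and vertices we
call solid. By the product rule, each dashed line at the circle is attached to
one of these solid vertices. It raises the order of the derivative of $\omega$
there by one, and forces the vertex to sit at the same site as the node.

The terms are thus indexed by the \emph{mixed graphs} $X$. These consist of a
solid graph on $E$ and of nodes, each joined by dashed lines to two or more
solid vertices, such that
\begin{center}
$X$ is connected and every dashed line is a bridge of $X$.
\end{center}
Indeed, this condition says precisely that contracting each solid component to
a circle gives a tree in $\mathcal{D}(E)$, so every mixed graph occurs exactly
once. Its weight has a factor $-\ell_{\theta(e)}/2$ for each solid line,
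$(-)^{m-1}\gamma_m$ for each $m$-valent node, and $\omega_{d+r}$ for each solid
vertex with $d$ solid ends and $r$ dashed lines. There is one site summation
for each dashed component, where a solid vertex without dashed lines counts as
a dashed component.

Now contract the dashed components instead. This gives a connected graph $G$ on
$E$. For example, with the node drawn as a square,
\[
\begin{tikzpicture}[baseline=-0.5ex]
\draw[dashed] (0,0)--(1.4,0);
\draw[fill=white] (0,0) circle (3pt);
\draw[fill=white] (1.4,0) circle (3pt);
\fill (0.64,-0.06) rectangle (0.76,0.06);
\node at (0,0.45) {\scriptsize$\{1,2\}$};
\node at (1.4,0.45) {\scriptsize$\{3,4\}$};
\node at (0.7,-0.6) {tree};
\end{tikzpicture}
\quad\longleftarrow\quad
\begin{tikzpicture}[baseline=-0.5ex]
\draw[thick] (0,0) to[bend left=35] (1,0) to[bend left=35] (0,0);
\draw[thick] (2.2,0) to[bend left=35] (3.2,0) to[bend left=35] (2.2,0);
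\draw[dashed] (1,0)--(2.2,0);
\foreach \a in {0,1,2.2,3.2} \fill (\a,0) circle (2pt);
\fill (1.54,-0.06) rectangle (1.66,0.06);
\node at (1.6,-0.6) {$X$};
\end{tikzpicture}
\quad\longrightarrow\quad
\begin{tikzpicture}[baseline=-0.5ex]
\draw[thick] (0,0) to[bend left=35] (1,0) to[bend left=35] (0,0);
\draw[thick] (1,0) to[bend left=35] (2,0) to[bend left=35] (1,0);
\foreach \a in {0,1,2} \fill (\a,0) circle (2pt);
\node at (1,-0.6) {$G$};
\end{tikzpicture}
\]
The site summations are now those over the vertices of $G$. If $G$ has a loop
the weight vanishes, so fix a connected loopless $G$. To recover $X$ one
splits each vertex $v$, by partitioning its ends into solid vertices, and joins
these by nodes into a connected dashed graph $\tau_v$. Any such choice makes
$X$ connected, and only the bridge condition remains to be examined.

Delete $\tau_v$ from $X$. Since all the other $\tau_{v'}$ are connected, the
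remaining components correspond to those of $G\setminus v$. Each of them is
therefore attached to $\tau_v$ by the lines at $v$ of one block $b\in B(v)$.
If the lines of some block end on two different solid vertices of $\tau_v$, a
path through that component and a path in $\tau_v$ form a cycle with dashed
lines, which is forbidden. If the lines of each block end on a single solid
vertex, a path that leaves $\tau_v$ can return only through the vertex where it
left. In that case the lines of $\tau_v$ are bridges of $X$ if and only if
$\tau_v$ is a tree.

So the condition at $v$ is that $\tau_v$ be a tree whose solid vertices are the
cells of a partition of $B(v)$, that is, $\tau_v\in\mathcal{D}(B(v))$. It does
not involve the choices at other vertices. A cell $c$ carries $d(c)$ solid
ends, so the sum over $\tau_v$ gives the factor (\ref{mu}).
\end{proof}

\begin{lemma}[Bridges]
\label{bridge}
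If $|B(v)|\ge2$ and $d(b)=1$ for some $b\in B(v)$, then $M(v)=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tree} to a single site, with $I=B(v)$ and
\begin{equation}
\label{w1}
w(h;t)=\exp\Big(\sum_{b\in B(v)}t_b\,\partial_h^{\,d(b)}\Big)\,\omega(h)\,.
\end{equation}
Here $w_c=\omega^{(d(c))}$, so the transform of $w$ satisfies $F_{B(v)}=M(v)$.
If $d(b)=1$ then $\partial_{t_b}w=\partial_hw$, which equals $\varphi$ at the
stationary point. By (\ref{stat}), $\partial_{t_b}F=\varphi$, and any further
$t$-derivative gives zero.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $G$ be a graph in (\ref{FE}) that has a bridge. Since $G$ is connected and
$l\ge2$, one endpoint of the bridge meets another line and so lies in a second
block. By Lemma \ref{bridge} the weight of $G$ vanishes. The remaining graphs
are one-line irreducible, and by (\ref{count}) each $L\in\mathcal{L}_l$ occurs
$2^l\,l!/{\rm Sym}(L)$ times. Its numerical coefficient in (\ref{GF}) is thus
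\[
-\frac1{l!}\cdot\frac{2^l\,l!}{{\rm Sym}(L)}\cdot\Big(-\frac12\Big)^l
=\frac{(-)^{l+1}}{{\rm Sym}(L)}\,.
\]
Together with (\ref{same}) this gives (\ref{main1}) and (\ref{main2}).
\end{proof}

\section{Summation of the labeled trees}

It is plain from (\ref{mu}) that $\mu^\Gamma(v|B)$ has integer coefficients and
depends on the blocks only through their degrees, two facts established in
Section IV of \cite{BN}. It was also observed there, in Section III, that
$\varphi$-derivatives generate the dashed trees. The single site transform
(\ref{w1}) turns this observation into a formula.

\begin{proposition}
With $\partial_\varphi\gamma_m=\gamma_{m+1}$ and
$\partial_\varphi\omega_m=\gamma_2\omega_{m+1}$,
\begin{equation}
\label{closed}
\mu^\Gamma(v|B)=\omega_{d(v)}+\sum_{\pi\vdash B(v),\;|\pi|\ge2}(-)^{|\pi|-1}\,
\partial_\varphi^{\,|\pi|-2}\Big[\gamma_2\prod_{c\in\pi}\omega_{d(c)+1}\Big]\,.
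\end{equation}
\end{proposition}

For the degrees $2,2,3$ the only partition into three cells contributes
$\partial_\varphi[\gamma_2\omega_3^2\omega_4]$, which yields the last three
terms of (\ref{ex}).

\begin{proof}
We use Lagrange's theorem \cite{WW}: if $p=\varphi-\lambda a(p)$, then as a
series in $\lambda$
\[
f(p)=f(\varphi)+\sum_{n\ge1}\frac{(-\lambda)^n}{n!}\,
\partial_\varphi^{\,n-1}\big[f'(\varphi)\,a(\varphi)^n\big]\,.
\]
Each order is a polynomial identity in finitely many derivatives of $f$ and
$a$, so it holds equally for series in $t$ with smooth coefficients.

Let $u=w-\omega$ with $w$ as in (\ref{w1}), and let $F^\lambda$ be the
transform of $\omega+\lambda u$. Put $f=u\circ\gamma_1$ and
$a=u'\circ\gamma_1$, so that $f'=\gamma_2a$. In terms of $p=\omega'(h)$ the
stationarity condition reads $p=\varphi-\lambda a(p)$, and (\ref{stat}) gives
$\partial_\lambda F^\lambda=f(p)$. Inserting Lagrange's series and integrating
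from $\lambda=0$ to $1$ we obtain
\[
F=-\gamma+f+\sum_{n\ge2}\frac{(-)^{n-1}}{n!}\,
\partial_\varphi^{\,n-2}\big[\gamma_2\,a^n\big]\,,
\]
where only finitely many terms contribute to each order in $t$. Now
$f_{B(v)}=\omega_{d(v)}$, $a_\emptyset=0$, and $a_c=\omega_{d(c)+1}$ for
$c\neq\emptyset$. Hence $(a^n)_{B(v)}/n!$ is the sum of
$\prod_{c\in\pi}\omega_{d(c)+1}$ over the partitions $\pi$ of $B(v)$ into $n$
cells. Since $F_{B(v)}=\mu^\Gamma(v|B)$, this is (\ref{closed}).
\end{proof}

\section{Conclusions}

The graph rules of \cite{BN} follow from reading one set of mixed graphs in two
ways. The dashed trees at a vertex are the trees of the Legendre transform
itself, confined to one site because $\Gamma_0$ is ultralocal. Their sum is a
Taylor coefficient of a single site Legendre transform, which accounts for both
the absence of bridges and the formula (\ref{closed}). Neither the geometry of
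the lattice nor the integral representation of $\omega$ was used. Like the
original theorem, the results concern formal series, and the convergence of the
expansion is not addressed here.

\end{document}
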